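# The exact regularity of scale functions and scale matrices, and the resolution of Doney's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the scale matrix of a spectrally negative Markov additive process to belong to a given $C^k$, Hölder, Sobolev or Besov class on $(0,a)$. Nothing is assumed about the jump measures. For a Lévy process with Laplace exponent $\psi$, the scale function is smoother than the Lévy measure by exactly the factor $\psi^2$ in frequency. This settles Doney's conjecture. Its Gaussian and bounded variation parts are true, and its third part is false in both directions at every order. We also show that the threshold for $C^2$ regularity is $\psi(\theta)\approx\theta^{3/2}$, and that in the unbounded variation case the scale function always solves the generator equation pointwise.

## 1. Introduction

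### 1.1 The problem

Let $X$ be a spectrally negative Lévy process whose paths are not non-increasing. Write its Laplace exponent as

$$\psi(\theta)=c\theta+\tfrac12\sigma^2\theta^2+\int_{(0,\infty)}\big(e^{-\theta y}-1+\theta y1_{\{y\le1\}}\big)\Pi(dy),$$

and put $\overline\Pi(y)=\Pi(y,\infty)$. For $q\ge0$, the scale function $W=W^{(q)}$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and has Laplace transform $1/(\psi-q)$.

More generally, let $(X,J)$ be a spectrally negative Markov additive process (MAP) with states $1,\dots,N$ and a possibly defective rate matrix $Q=(q_{ij})$. In state $i$, it evolves as a Lévy process $X_i$ of the above kind, with exponent $\psi_i$. A transition from $i$ to $j$ triggers a jump $U_{ij}\le0$, where $U_{ii}=0$. Put

$$F(\theta)=\operatorname{diag}(\psi_i(\theta))+\big(q_{ij}\,\mathbb E e^{\theta U_{ij}}\big)_{i,j}.$$

Ivanovs and Palmowski [IP, Theorem 1] constructed the scale matrix $W$. It is continuous on $[0,\infty)$ and satisfies

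$$\int_0^\infty e^{-\theta x}W(x)\,dx=F(\theta)^{-1},\qquad \mathbb P_x[\tau_a^+<\tau_0^-,J(\tau_a^+)]=W(x)W(a)^{-1},$$

where the integral converges absolutely for large $\theta$. The Lévy case is $N=1$, $Q=-q$. On $(0,\infty)$, let $\Pi_{ii}$ be the Lévy measure of $-X_i$, and let $\Pi_{ij}(dy)=q_{ij}\mathbb P(-U_{ij}\in dy)$ for $i\ne j$.

Exit identities for reflected processes, excursion rates and verification arguments in stochastic control all involve derivatives of $W$. The basic problem is to read off the smoothness of $W$ from the characteristics of the process.

**Doney's conjecture** [KKR, Conjecture 3.13]. For a Lévy process and $k=0,1,2,\dots$, the following hold on $(0,\infty)$.

- **(G)** If $\sigma>0$, then $W\in C^{k+3}\iff\overline\Pi\in C^k$.
- **(U)** If $\sigma=0$ and $X$ has unbounded variation, then $W\in C^{k+2}\iff\overline\Pi\in C^k$.
- **(B)** If $X$ has bounded variation, then $W\in C^{k+1}\iff\overline\Pi\in C^k$.

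### 1.2 Previous results

It is known that $W\in C^1$ when $X$ has unbounded variation [L], and that (B) holds for $k=0$ (see [KRS, CKS]). Chan, Kyprianou and Savov [CKS] proved three further results:

- $W\in C^2$ when $\sigma>0$.
- (G) holds when the Blumenthal–Getoor index is less than $2$.
- (B) holds when $\Pi$ has a density that is $O(y^{-1-\alpha})$ at $0$ for some $\alpha<1$.

They describe case (U) as much more difficult and leave it open. In that case, $W$ is smooth if $\Pi$ has a completely monotone density. Behme, Oechsler and Schilling [BOS] obtained smoothness results for further subclasses by series expansions.

Döring and Savov [DS] studied higher derivatives of potential densities of subordinators with drift and index less than $1$. For scale matrices, first derivatives are treated in [IP] and [CKV].

### 1.3 New results

Throughout, $0<a\le\infty$ and the killing is arbitrary.

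**Theorem 1 (Doney's conjecture).** Let $k\ge0$.

(a) Statements (G) and (B) hold with no further assumption, on every interval $(0,a)$.

(b) Each of the two implications in (U) is false.

(c) For every spectrally negative Lévy process, on $(0,a)$,
$$\overline\Pi\in C^k\Rightarrow W\in C^{k+1},\qquad W\in C^{k+3}\Rightarrow\overline\Pi\in C^k.$$
In particular, $W\in C^\infty(0,a)$ if and only if $\overline\Pi\in C^\infty(0,a)$.

The main result gives the correct statement for every process. Call a Banach space $\mathcal B$, continuously embedded in the distributions on $\mathbb R$, *admissible* if for some $m$ it contains $C_c^m(\mathbb R)$ and

$$\|\mu*u\|_{\mathcal B}\le C\|\mu\|_{TV}\|u\|_{\mathcal B},\qquad\|\varphi u\|_{\mathcal B}\le C\|\varphi\|_{C^m}\|u\|_{\mathcal B}$$

for all compactly supported finite measures $\mu$ and all $\varphi\in C_c^\infty$. Examples are $C^n_b$ and the Hölder, Sobolev and Besov spaces [T]. We write $u\in\mathcal B_{loc}(\Omega)$ if $\varphi u\in\mathcal B$ for all $\varphi\in C_c^\infty(\Omega)$. A matrix belongs to a space if all its entries do.

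Let $\mathcal X$ be the set of $\chi\in C^\infty(\mathbb R)$ that vanish on $(-\infty,\varepsilon)$ for some $\varepsilon>0$. Let $w_i$ be the $0$-scale function of $X_i$.

**Theorem 2 (exact criterion).** For every spectrally negative MAP and every admissible $\mathcal B$,

$$W\in\mathcal B_{loc}(0,a)\iff w_i*w_j*(\chi\Pi_{ij})\in\mathcal B_{loc}(-\infty,a)\ \text{ for all } i,j\text{ and all }\chi\in\mathcal X.$$

In this criterion, $w_i$ may be replaced by:

1. $1_{\{x\ge0\}}$, if $X_i$ has bounded variation;
2. $x_+$, if $X_i$ has a Gaussian part;
3. $x_+^{\alpha-1}$, if $X_i$ has no Gaussian part and $\int_0^1y^{\alpha-1}|\overline\Pi_{ii}(y)-Ay^{-\alpha}|\,dy<\infty$ for some $A>0$ and $\alpha\in(1,2)$;
4. the $0$-scale function of any process with the same Gaussian part whose Lévy measure $\Pi^\circ$ satisfies $\int_0^1|\overline\Pi_{ii}-\overline\Pi^\circ|\,dy<\infty$, if $X_i$ has unbounded variation.

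So once the small-jump behaviour is fixed, the criterion is linear in the jump measures. On the Besov scale it involves only the size of the exponents. Let $\Delta_n$, $n\ge0$, be the Littlewood–Paley projections. Recall that $u\in B^s_{p,r}$ means $(2^{ns}\|\Delta_nu\|_p)_n\in\ell^r$, and that $B^s_{\infty,\infty}$ is the Hölder space of order $s$ for non-integer $s>0$.

**Theorem 3 (the gain is $\psi^2$).** Let $s\in\mathbb R$ and $p,r\in[1,\infty]$. Choose $n_0$ so that all $\psi_i(2^{n_0})>0$. Then $W$ is locally in $B^s_{p,r}$ on $(0,a)$ if and only if

$$\left(\frac{2^{ns}\,\|\Delta_n(\varphi\Pi_{ij})\|_p}{\psi_i(2^n)\,\psi_j(2^n)}\right)_{n\ge n_0}\in\ell^r\quad\text{for all }i,j\text{ and all }\varphi\in C_c^\infty(0,a).$$

For example, if $N=1$ and $\psi(\theta)\asymp\theta^\alpha$ at infinity, then $W$ has exactly $2\alpha-1$ more derivatives than $\overline\Pi$. Doney's gains $1,2,3$ correspond to $\alpha=1,\frac32,2$.

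**Theorem 4 (the threshold $3/2$).** Let $X$ be a spectrally negative Lévy process of unbounded variation, and put $\ell=\liminf_{\theta\to\infty}\theta^{-3/2}\psi(\theta)$.

(a) If $\ell=\infty$, then $W\in C^2(0,\infty)$.

(b) If $0<\ell<\infty$, then $W\in C^2(0,a)$ if and only if $\Pi$ has no atom in $(0,a)$.

(c) If $\ell=0$, any atom in $(0,a)$ forces $W\notin C^2(0,a)$. So does the addition to $\Pi$ of a suitable finite absolutely continuous measure.

(d) Statement (U) holds for all $k$ under condition 3 of Theorem 2 with $\alpha=3/2$. Conversely, let $\sigma=0$, $\overline\Pi\in C^\infty(0,\infty)$ and $k\ge1$. If (U) holds for every process obtained by adding a finite measure to $\Pi$, then $\theta^{-3/2}\psi(\theta)$ has a limit in $(0,\infty)$.

A main motivation in [CKS] was to justify the generator equation for $W$. That equation holds pointwise even when $W\notin C^2$.

**Theorem 5.** For every spectrally negative Lévy process of unbounded variation and every $x>0$,

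$$cW'(x)+\tfrac12\sigma^2W''(x)+\int\big(W(x-y)-W(x)+yW'(x)1_{\{y\le1\}}\big)\Pi(dy)=qW(x).$$

The second term is omitted if $\sigma=0$. The integral converges absolutely and locally uniformly in $x>0$.

Section 5 also gives the matrix form of (G) and (B). Section 9 treats subordinators and processes with jumps of both signs.

**Method.** Without assumptions on $\Pi$, the exponent $\psi$ need not satisfy higher-order symbol estimates. However, the first-order estimate $|\theta\psi'(\theta)|\le C|\psi(\theta)|$ always holds in a right half-plane. We combine it with the identity $(F^{-1})'=-F^{-1}F'F^{-1}$ to gain one derivative at a time. The iteration is modelled on the classical commutator proof of interior elliptic regularity.

## 2. Preliminaries and the symbol estimate

Let $\mathcal D$ be the convolution algebra of distributions on $\mathbb R$ supported in $[0,\infty)$. Write $\delta$ for its identity, also in the matrix case, and $\hat u$ for the Laplace transform. Multiplication by $e_s(x)=e^{\mathrm isx}$ is an automorphism of $\mathcal D$, and multiplication by $x$ is a derivation.

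We often use *causality*: the restriction of $u*v$ to $(-\infty,b)$ depends only on the restrictions of $u$ and $v$ to $(-\infty,b)$.

Put $I^\alpha(x)=x_+^{\alpha-1}/\Gamma(\alpha)$, so that $I^\alpha*I^\beta=I^{\alpha+\beta}$. Put $\langle\xi\rangle=1+|\xi|$.

Let $\mathcal M\subset\mathcal D$ be the algebra of locally finite complex measures. Call a scalar or matrix measure $\mu\in\mathcal M$ a *unit* if $\mu(\{0\})$ is invertible. A unit has a convolution inverse in $\mathcal M$. Indeed, if $\rho(\{0\})=0$, then for each $b$ the total variation of $e^{-\lambda x}\rho$ on $[0,b]$ is less than $1$ for large $\lambda$. Hence $\sum_n\rho^{*n}$ converges locally and inverts $\delta-\rho$.

For integers $l$, let $\mathcal H^l=\mathcal D\cap H^l_{loc}(\mathbb R)$, where $H^l$ is the $L^2$ Sobolev space. The set

$$\mathcal N=\{\mu\in\mathcal M:\ \mu*\mathcal H^l\subset\mathcal H^{l+1}\text{ for all }l\}$$

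is an ideal of $\mathcal M$. If $u\in\mathcal D$ and $e^{-\gamma x}u$ is tempered, then Plancherel's theorem and causality give

$$|\hat u(\gamma+\mathrm i\xi)|\le A/\langle\xi\rangle\quad\Longrightarrow\quad u\in\mathcal N\ \text{ and }\ \|u\|_{L^1[0,b]}\le C_{b,\gamma}A.\tag{1}$$

**Definition.** A pair $(T,W)$ of mutually inverse elements of $\mathcal D^{N\times N}$ is *tame* if, for some $\gamma$:

- $e^{-\gamma x}W\in L^1$;
- $e^{-\gamma x}T$ is a compactly supported distribution plus a finite measure;
- the function $f(\xi)=\hat T(\gamma+\mathrm i\xi)$ is $C^1$ and

$$\|f'(\xi)f(\xi)^{-1}\|+\|f(\xi)^{-1}f'(\xi)\|\le C/\langle\xi\rangle.\tag{2}$$

**Lemma 6.** Put $G(r)=1+\sigma^2r+\int_{(0,1]}y\min(1,ry)\,\Pi(dy)$. There is $\gamma\ge1$ such that, uniformly for $\operatorname{Re}\theta\ge\gamma$,

$$|\psi(\theta)|\asymp|\theta|\,G(|\theta|),\qquad|\psi'(\theta)|\le C\,G(|\theta|).$$

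*Proof.* The second bound follows from

$$\psi'(\theta)=c+\sigma^2\theta+\int_{(0,1]}y(1-e^{-\theta y})\Pi(dy)-\int_{(1,\infty)}ye^{-\theta y}\Pi(dy).$$

If $X$ has bounded variation, then $G$ is bounded and $\psi(\theta)=d\theta-\int(1-e^{-\theta y})\Pi(dy)$ with $d>0$. The integral is $o(|\theta|)$ by dominated convergence, which gives the first bound.

Otherwise $G(r)\to\infty$. By conjugation we may assume $\operatorname{Im}\theta\ge0$. Put

$$h(z)=1-\frac{1-e^{-z}}z=\int_0^1(1-e^{-zu})\,du.$$

For $z\ne0$ in the closed first quadrant we have $\operatorname{Re}h(z)>0$. Also

$$\operatorname{Im}h(z)=\int_0^1e^{-u\operatorname{Re}z}\sin(u\operatorname{Im}z)\,du\ge0,$$

because the weight is non-negative and non-increasing. Since $h(z)\sim z/2$ at $0$ and $h(z)\to1$ at infinity, $|h(z)|\asymp\min(1,|z|)$ in this quadrant. Now

$$\psi(\theta)/\theta=\tfrac12\sigma^2\theta+\int_{(0,1]}y\,h(\theta y)\,\Pi(dy)+O(1).$$

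The first term and the integrand lie in the first quadrant, where $|z|\le\operatorname{Re}z+\operatorname{Im}z\le\sqrt2|z|$. Hence the sum of the first two terms has modulus comparable to $G(|\theta|)-1$. For large $\gamma$, this absorbs the $O(1)$ term. ∎

The exponent $\psi$ is the Laplace transform of

$$t=c\delta'+\tfrac12\sigma^2\delta''+\int(\delta_y-\delta+y1_{\{y\le1\}}\delta')\,\Pi(dy)\in\mathcal D.$$

For a MAP, $F=\hat T$ with $T=\operatorname{diag}(t_i)+\nu$, where $\nu$ is a matrix of finite measures. Thus $T*W=W*T=\delta$, and $\chi T=(\chi\Pi_{ij})_{i,j}$ for $\chi\in\mathcal X$.

**This pair $(T,W)$ is tame.** To see this, put $D=\operatorname{diag}(\psi_i)$. By Lemma 6, both $D^{-1}$ and $D'D^{-1}$ are $O(1/|\theta|)$. The functions $\hat\nu$ and $\hat\nu'$ are bounded for $\operatorname{Re}\theta\ge1$. For large $\gamma$, estimate (2) now follows from $F'=D'+\hat\nu'$ and

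$$F^{-1}=D^{-1}(\mathrm{Id}+\hat\nu D^{-1})^{-1}=(\mathrm{Id}+D^{-1}\hat\nu)^{-1}D^{-1}.$$

## 3. A regularity theorem for convolution inverses

In this section, $(T,W)$ is any tame pair, $\mathcal B$ is admissible, and $E=\mathcal D\cap\mathcal B_{loc}(-\infty,a)$. The space $E$ is stable under multiplication by smooth functions. By causality, it is also stable under convolution with $\mathcal M$.

**Lemma 7.** Let $\varphi\in C^\infty(\mathbb R)$, and let $(U,V)$ be either $(T,W)$ or $(W,T)$.

(a) Both $U*(\varphi V)$ and $(\varphi V)*U$ belong to $\varphi(0)\delta+\mathcal N$.

(b) If $g\in E$, then $W*\big(\varphi\cdot(T*g*T)\big)*W\in E$.

*Proof.* Fix $\xi$, and let $P(s)$ be the Laplace transform at $\gamma+\mathrm i\xi$ of $U*(e_sV)$ or of $(e_sV)*U$. Then $P(s)$ is one of

$$f(\xi)f(\xi-s)^{-1},\quad f(\xi)^{-1}f(\xi-s),\quad f(\xi-s)^{-1}f(\xi),\quad f(\xi-s)f(\xi)^{-1}.$$

In each case $P(0)=\mathrm{Id}$, and (2) gives $\|P'(s)\|\le C\|P(s)\|/\langle\xi-s\rangle$.

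The integral of $1/\langle\cdot\rangle$ over any interval of length $|s|$ is at most $2\log\langle s\rangle$. Gronwall's inequality therefore gives $\|P(s)\|\le\langle s\rangle^{2C}$. Integrating the bound for $P'$ and using $\langle\xi\rangle\le\langle s\rangle\langle\xi-s\rangle$, we get

$$\|P(s)-\mathrm{Id}\|\le C\langle s\rangle^{2C+2}/\langle\xi\rangle.\tag{3}$$

(a) By causality we may assume $\varphi\in C_c^\infty$. Write $\varphi=\int\beta(s)e_s\,ds$, where $\beta$ is a Schwartz function with $\int\beta=\varphi(0)$. Integrate (3) against $|\beta|$ and apply (1).

(b) Fix $b<a$. It suffices to prove membership in $\mathcal B_{loc}(-\infty,b)$. By causality we may assume that $\varphi\in C_c^\infty$ and that $g\in\mathcal B$ has compact support. Then

$$W*\big(\varphi\cdot(T*g*T)\big)*W=\int\beta(s)\,[W*(e_sT)]*(e_sg)*[(e_sT)*W]\,ds.$$

On $(-\infty,b)$ we may replace the bracketed measures by their restrictions to $[0,b]$. By (1) and (3), these have total variation bounded by a polynomial in $|s|$. They are continuous in $s$ in that norm, by Plancherel's theorem and dominated convergence.

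By admissibility, $s\mapsto e_sg$ is continuous and polynomially bounded in $\mathcal B$. Hence the integral converges in $\mathcal B$. ∎

**Proposition 8.** For a tame pair, the following are equivalent:

(i) $W\in\mathcal B_{loc}(0,a)$, that is, $\chi W\in E$ for all $\chi\in\mathcal X$;

(ii) $W*(\chi T)*W\in E$ for all $\chi\in\mathcal X$.

*Proof.* Put $E_l=E+\mathcal H^l$. This space is stable under multiplication by smooth functions and convolution with $\mathcal M$. Moreover,

$$\mathcal N*E_l\subset E_{l+1},\qquad E_l=E\ \text{ for large }l,$$

the latter by Sobolev embedding.

Let $\chi\in\mathcal X$ vanish on $(-\infty,4\varepsilon)$. Choose a smooth $\eta$ equal to $1$ on $(-\infty,\varepsilon/2]$ and to $0$ on $[\varepsilon,\infty)$. Put $\zeta=1-\eta\in\mathcal X$.

Let $(U,V)$ be $(W,T)$ or $(T,W)$. Multiplying $U*V=\delta$ by $x$ gives $xU=-U*(xV)*U$. Split the three factors using $\eta$ and $\zeta$. The term $(\eta U)*(\eta xV)*(\eta U)$ is supported in $[0,3\varepsilon]$, so $\chi$ annihilates it. Therefore

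$$\chi U=-\frac\chi x\,S,\qquad S=U*(\zeta xV)*U+(\zeta U)*(\eta xV)*U+(\eta U)*(\eta xV)*(\zeta U).\tag{4}$$

The function $\eta x$ vanishes at $0$. So Lemma 7(a) puts each bracket below that contains $\eta x$ in $\mathcal N$. The other brackets are in $\mathcal M$.

*(ii) implies (i).* We show by induction on $l$ that $\chi W\in E_l$ for all $\chi\in\mathcal X$. This holds for $l=-1$, since $W\in L^1_{loc}$. Assume it for $l$. With $(U,V)=(W,T)$,

$$S=W*(\zeta xT)*W+(\zeta W)*[(\eta xT)*W]+[(\eta W)*T]*[W*(\eta xT)]*(\zeta W).$$

The first term lies in $E$ by (ii). The other two lie in $E_{l+1}$, because $\zeta W\in E_l$. By (4), $\chi W\in E_{l+1}$.

*(i) implies (ii).* We show by induction that $W*(\chi T)*W\in E_l$ for all $\chi\in\mathcal X$. This holds for $l=-1$, since $W*(\chi T)\in\mathcal M$. Assume it for $l$, and put $Z=W*(\zeta T)*W\in E_l$. With $(U,V)=(T,W)$,

$$g:=W*S*W=\zeta xW+Z*[T*(\eta xW)]+[W*(\eta T)]*[(\eta xW)*T]*Z.$$

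The first term lies in $E$ by (i), so $g\in E_{l+1}$. By (4),

$$\chi T=-(\chi/x)\cdot(T*g*T).$$

Write $g$ as the sum of an element of $E$ and an element of $\mathcal H^{l+1}$. Lemma 7(b) applies to both, since $H^{l+1}$ is admissible. Hence $W*(\chi T)*W\in E_{l+1}$.

In both directions, taking $l$ large completes the proof. ∎

## 4. Proof of Theorem 2

Let $w=\operatorname{diag}(w_i)$. The measures $w*T=\delta+w*\nu$ and $T*w=\delta+\nu*w$ are units, and

$$W*(\chi T)*W=(w*T)^{-1}*\big(w*(\chi T)*w\big)*(T*w)^{-1}.$$

The middle factor has entries $w_i*w_j*(\chi\Pi_{ij})$. Proposition 8 now gives the criterion.

For the replacements, drop the index $i$. Call $v\in\mathcal D$ a *model* for $X$ if $t*v$ is a unit. Since $v=(t*v)*w$, any model may replace $w$ in the criterion. It remains to check that the four listed functions are models.

*Case 1.* For bounded variation, $t*I^1=d\delta-\overline\Pi$ with $d>0$.

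*Case 2.* For every $X$,

$$t*I^2=\tfrac12\sigma^2\delta+1_{\{x>0\}}\Big(c+\int_{(0,1]}(y-x)_+\Pi(dy)-\int_{(1,\infty)}(x\wedge y)\,\Pi(dy)\Big).\tag{5}$$

The function on the right is locally integrable. So $t*I^2\in\mathcal M$, and it is a unit when $\sigma>0$.

*Cases 3 and 4.* Let $v$ be the $0$-scale function of an unbounded variation process with the same $\sigma$, exponent $\psi^\circ$ and Lévy measure $\Pi^\circ$. Then $v$ is non-decreasing and absolutely continuous, with $v(0)=0$ [KKR]. Put $R=\overline\Pi-\overline\Pi^\circ$. Integration by parts gives, for some constant $c_1$,

$$\psi(\theta)-\psi^\circ(\theta)=c_1\theta+\theta\int_0^\infty(1_{\{y\le1\}}-e^{-\theta y})R(y)\,dy.$$

Comparing Laplace transforms, we obtain

$$t*v=\delta+c_1v'+\int_0^\infty\big(1_{\{y\le1\}}v'-v'(\cdot-y)\big)R(y)\,dy,$$

provided the integral converges absolutely in $L^1(e^{-\gamma x}dx)$ for large $\gamma$. When it does, $t*v$ is a unit.

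In case 4, convergence is immediate. In case 3, take the stable process with $\overline\Pi^\circ(y)=Ay^{-\alpha}$, so that $v$ is a multiple of $I^\alpha$. Convergence then follows from

$$\|I^{\alpha-1}-I^{\alpha-1}(\cdot-y)\|_{L^1}=2y^{\alpha-1}/\Gamma(\alpha).\qquad∎$$

## 5. Proof of Theorem 1, and its matrix form

For integers $m\ge1$ and $k\ge0$,

$$I^m*(\chi\Pi)\in C^{k+m-1}(-\infty,a)\ \text{ for all }\chi\in\mathcal X\iff\overline\Pi\in C^k(0,a).\tag{6}$$

It suffices to check this for $m=1$. The implication from right to left follows from $I^1*(\chi\Pi)=-\chi\overline\Pi+I^1*(\chi'\overline\Pi)$. For the converse, take $\chi=1$ on $(\varepsilon,\infty)$. There, $I^1*(\chi\Pi)$ equals a constant minus $\overline\Pi$.

**(a)** Apply Theorem 2 with the model $I^1$ or $I^2$. Then use (6) with $m=2$ or $m=4$, respectively.

**(c)** We have $w\in I^1*\mathcal M$ because $w$ is monotone, and $I^2\in w*\mathcal M$ by (5). Hence

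$$w*w*(\chi\Pi)\in\mathcal M*I^2*(\chi\Pi),\qquad I^4*(\chi\Pi)\in\mathcal M*w*w*(\chi\Pi).$$

Both implications follow from Theorem 2 and (6).

**(b)** Let $\sigma=0$, $1<\alpha<2$ and $\Pi(dx)=x^{-1-\alpha}dx+\rho_\beta(dx)$. Here $\rho_0=\delta_1$, and $\rho_\beta(dx)=(x-1)^{\beta-1}e^{-x}1_{\{x>1\}}dx$ for $\beta>0$.

The function $I^\alpha$ is a model, and the stable part of $\Pi$ contributes a smooth function to the criterion. Also,

$$I^{2\alpha}*(\chi\rho_\beta)(x)=(x-1)_+^{2\alpha+\beta-1}g(x),$$

where $g$ is smooth and $g(1)$ is a non-zero multiple of $\chi(1)$. For $\beta>0$ this follows from the substitution $y=1+(x-1)u$. Thus, on $(0,\infty)$,

$$\overline\Pi\in C^k\iff\beta>k,\qquad W\in C^{k+2}\iff\beta>k+3-2\alpha.$$

For $(\alpha,\beta)=(\frac54,k+\frac14)$ we get $\overline\Pi\in C^k$ and $W\notin C^{k+2}$. For $(\alpha,\beta)=(\frac74,k)$ we get $W\in C^{k+2}$ and $\overline\Pi\notin C^k$. ∎

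**Corollary 9.** For a spectrally negative MAP, the following hold on $(0,a)$.

(a) $W\in C^\infty$ if and only if every $\overline\Pi_{ij}\in C^\infty$.

(b) $W\in C^1$ if and only if $\Pi_{ij}$ has no atom whenever both $X_i$ and $X_j$ have bounded variation.

(c) Suppose each $X_i$ either has bounded variation (put $d_i=1$) or has a Gaussian part (put $d_i=2$). Then $W\in C^n$ if and only if $\overline\Pi_{ij}\in C^{n+1-d_i-d_j}$ for all $i,j$ for which this exponent is non-negative.

*Proof.* Parts (a) and (c) follow exactly as above, noting that $I^m*\mathcal M\subset C^{m-2}$ for $m\ge2$.

For (b), suppose $X_i$ has unbounded variation. Then $w_i$ is continuous on $\mathbb R$, so $w_i*w_j*\mathcal M\subset I^1*w_i*\mathcal M\subset C^1$. Such pairs impose no condition. For the remaining pairs, use (6). ∎

## 6. Proof of Theorem 3

Fix $i,j$. Put $m(\xi)=\psi_i(\gamma+\mathrm i\xi)\psi_j(\gamma+\mathrm i\xi)$ and $m_n=|m(2^n)|$. Let $M$ be the Fourier multiplier with symbol $m$.

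We use Lemma 6 and the inequality $G(r)\le G(2r)\le2G(r)$. They give $m_{n+1}\asymp m_n$, and $m_n\asymp\psi_i(2^n)\psi_j(2^n)$ for large $n$. They also give $|m(\xi)|\asymp m_n$ and $|m'(\xi)|\le C2^{-n}m_n$ when $\langle\xi\rangle\asymp2^n$.

Apply the standard inequality $\|\mathcal F^{-1}h\|_1\le C\|h\|_2^{1/2}\|h'\|_2^{1/2}$ to $m^{\pm1}$ times a dyadic cutoff. This yields

$$\|\Delta_nM^{\pm1}u\|_p\le Cm_n^{\pm1}\|\Delta_nu\|_p.$$

So $M^{-1}$ is a bijection from

$$Y=\{u\in\mathcal S':(2^{ns}m_n^{-1}\|\Delta_nu\|_p)_n\in\ell^r\}$$

onto $\mathcal B=B^s_{p,r}$.

The space $Y$ is stable under multiplication by test functions $\varphi$. This follows from $m_{n+1}\asymp m_n$ and the bound

$$\|\Delta_n(\varphi\Delta_{n'}u)\|_p\le C_{L,\varphi}\,2^{-L|n-n'|}\|\Delta_{n'}u\|_p\qquad\text{for every }L.$$

The bound holds because, for large $|n-n'|$, only frequencies of $\varphi$ of order $2^{\max(n,n')}$ contribute.

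For compactly supported $u\in\mathcal D$,

$$w_i*w_j*u=e^{\gamma x}M^{-1}(e^{-\gamma x}u),\qquad t_i*t_j*u=e^{\gamma x}M(e^{-\gamma x}u).$$

By causality, convolution with $w_i*w_j$ is therefore a bijection from $\mathcal D\cap Y_{loc}(-\infty,a)$ onto $\mathcal D\cap\mathcal B_{loc}(-\infty,a)$. The criterion of Theorem 2 becomes $\Pi_{ij}\in Y_{loc}(0,a)$, as claimed. ∎

## 7. Proof of Theorem 4

### The kernel

Let $X$ have unbounded variation. Put $p(y)=\Pi((y,1])$ for $0<y<1$, and

$$\kappa(\theta)=1+\tfrac12\sigma^2\theta+\int_0^1(1-e^{-\theta y})p(y)\,dy.$$

Then $\theta\kappa(\theta)$ is the exponent of a spectrally negative process with Lévy measure $\Pi|_{(0,1]}$, and $\theta\kappa(\theta)\sim\psi(\theta)$ as $\theta\to\infty$. Let $v$ be its $0$-scale function. By case 4 of Theorem 2, $v$ is a model for $X$. It remains one when a finite measure is added to $\Pi$.

The function $v$ is the renewal function of the killed subordinator with exponent $\kappa$. So it is subadditive and bounded by $1$. Splitting $1/\kappa(1/x)=\int e^{-y/x}\,dv(y)$ over intervals of length $x$ gives

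$$e^{-1}v(x)\le1/\kappa(1/x)\le v(x)/(1-e^{-1}).\tag{7}$$

Moreover, $v(0)=0$, $v\in C^1(0,\infty)$, and $v'/v$ is non-increasing, being the tail of the excursion height measure [CKS, §1]. Hence

$$\frac x2\,\frac{v'(x)}{v(x)}\le\log\frac{v(x)}{v(x/2)}\le\log2,$$

and so $v'(x)\le2v(x)/x$.

Put $K=v'*v'=(v*v)''$. For $x>0$ we have $K(x)=2\int_0^{x/2}v'(x-y)v'(y)\,dy$. Thus $K$ is continuous away from $0$, and

$$0\le K(x)\le\frac{8v(x)^2}x,\qquad\tfrac14v(x)^2\le v(x/2)^2\le\int_0^xK\le v(x)^2.\tag{8}$$

By (7), $v(x)^2/x\asymp\theta^3/\psi(\theta)^2$ for large $\theta=1/x$. Together with (8), this gives

$$K\text{ is locally bounded}\iff\ell>0,\qquad K(0+)=0\iff\ell=\infty.\tag{9}$$

By Theorem 2, $W\in C^2(0,a)$ if and only if $K*(\chi\Pi)$ has a continuous version on $(-\infty,a)$ for every $\chi\in\mathcal X$.

### Parts (a)–(c)

If $\ell=\infty$, then $K$ is continuous on $\mathbb R$. This proves (a).

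If $\ell>0$, dominated convergence shows that for $\mu\in\mathcal M$, the function $K*\mu$ is continuous at every point that is not an atom of $\mu$. This proves sufficiency in (b).

Now suppose that $W\in C^2(0,a)$ and that $\Pi$ has an atom of mass $b>0$ at $y_0<a$. Choose $\chi\ge0$ with $\chi(y_0)=1$. Since $bK(\cdot-y_0)\le K*(\chi\Pi)$, the kernel $K$ is locally bounded. Hence $K*(\chi\Pi-b\delta_{y_0})$ is continuous at $y_0$.

It follows that $K$ has an essential limit at $0$. This limit is $0$, because $K$ vanishes on $(-\infty,0)$. As $K$ is continuous on $(0,\infty)$, we get $K(0+)=0$, so $\ell=\infty$ by (9). This proves necessity in (b) and the first claim of (c).

For the second claim of (c), let $\ell=0$ and fix $y_0\in(0,a)$. By (9), there are open intervals $J_n\subset(0,y_0/2)$ on which $K>4^n$. Let $f_n$ be the uniform probability density on the middle third of $y_0-J_n$, and put $f=\sum_{n\ge1}2^{-n}f_n$.

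For each $n$, we have $K*f\ge2^n$ on a neighbourhood of $y_0$. Take $\chi\ge0$ equal to $1$ on $[y_0/2,\infty)$. Then $K*\big(\chi(\Pi+f\,dx)\big)$ is essentially unbounded near $y_0$. This proves (c).

### Part (d)

The first statement follows from (6) with $m=3$, since $I^{3/2}*I^{3/2}=I^3$.

For the converse, let $w$ be the $0$-scale function of $X$, and put $\varrho=(w*w)'''\in\mathcal D$. By Theorem 1(c), $w$ is smooth on $(0,\infty)$, and hence so is $\varrho$. By Theorem 2, each $w*w*(\chi\Pi)$ is smooth.

Let $f\ge0$ be bounded, with compact support in $(0,\infty)$. The function $w$ is a model for the process with Lévy measure $\Pi+f\,dx$. For that process, (U) therefore reads

$$\varrho*(\chi f)\in C^{k-1}(\mathbb R)\ \text{ for all }\chi\in\mathcal X\iff f\in C^{k-1}(\mathbb R).\tag{10}$$

By translation and linearity, (10) gives $\varrho*f\in C^{k-1}$ for all $f\in C_c^{k-1}(\mathbb R)$. Every $g\in C_c(\mathbb R)$ equals $f^{(k-1)}$ plus a test function for some such $f$: integrate $g$ a total of $k-1$ times, and cut off to the right of its support.

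So $\varrho*g$ is continuous for all $g\in C_c(\mathbb R)$. By the closed graph theorem, $g\mapsto(\varrho*g)(0)$ is bounded in the supremum norm on functions supported in any fixed compact set. Thus $\varrho$ is a measure. Being smooth on $(0,\infty)$, it equals $\varrho_0\delta$ plus a locally integrable function.

Suppose $\varrho_0=0$. Take $f=(x-1)^{k-1}1_{\{x>1\}}\varphi$, where $0\le\varphi\in C_c^\infty(0,\infty)$ and $\varphi(1)>0$. Then $(\chi f)^{(k-1)}$ is bounded with compact support, so its convolution with $\varrho\in L^1_{loc}$ is continuous. But $f\notin C^{k-1}$, which contradicts (10).

Hence $\varrho_0\ne0$, and $w*w(x)=I^3*\varrho(x)\sim\varrho_0x^2/2$ as $x\downarrow0$. Taking Laplace transforms gives $\psi(\theta)^{-2}\sim\varrho_0\theta^{-3}$. ∎

## 8. Proof of Theorem 5

We first prove convergence of the integral. If $\sigma>0$, it follows from Theorem 4(a). So let $\sigma=0$. Keep $p,\kappa,v,K$ from Section 7, and put

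$$\omega(h)=h\int_h^\infty\frac{v(y)^2}{y^2}\,dy=\int_1^\infty\frac{v(hu)^2}{u^2}\,du.$$

This function is non-decreasing, and $\omega(0+)=0$. It satisfies $\omega(h)\ge v(h)^2$, and $\omega(h)\ge h\,\omega(1)$ for $h\le1$.

We claim that $\int_x^{x+h}K\le8\omega(h)$ for all $x$. For $x\le h$, (8) bounds the integral by $v(2h)^2\le4v(h)^2$. For $x>h$, use (8) together with

$$v(y)^2/y\le\int_y^\infty v(z)^2z^{-2}\,dz\le\omega(h)/h\qquad(y\ge h).$$

Let $\mathcal B$ be the space of $u\in C_b^1(\mathbb R)$ with

$$\sup_{x,\ 0<h\le1}|u'(x+h)-u'(x)|/\omega(h)<\infty.$$

It is admissible, because $\omega(h)\ge h\,\omega(1)$. By the claim, $v*v\in\mathcal B_{loc}(\mathbb R)$, and so $v*v*(\chi\Pi)\in\mathcal B_{loc}(\mathbb R)$. Theorem 2 gives $W\in\mathcal B_{loc}(0,\infty)$. Thus, for $x$ in a compact subset of $(0,\infty)$ and small $y$,

$$|W(x-y)-W(x)+yW'(x)|\le C\int_0^y\omega(h)\,dh.$$

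It remains to integrate this bound against $\Pi$. Put

$$g(y)=1+\int_0^1\min(1,h/y)\,p(h)\,dh.$$

Then $v\le C/g$ by (7), and $-g'(y)=y^{-2}\int_0^{y\wedge1}hp(h)\,dh$. By Tonelli's theorem,

$$\int_{(0,1]}\int_0^y\omega(h)\,dh\,\Pi(dy)=\int_0^1\omega(h)p(h)\,dh=\int_0^\infty v(y)^2(-g'(y))\,dy\le C^2\int_0^\infty\frac{-g'(y)}{g(y)^2}\,dy\le C^2.$$

This proves absolute and locally uniform convergence.

Finally, for any $\sigma$, let $t_\varepsilon$ be $t$ with $\Pi$ restricted to $(\varepsilon,\infty)$. On $(0,\infty)$, the function $t_\varepsilon*W$ is the left side of the asserted equation with the integral taken over $y>\varepsilon$. As $\varepsilon\downarrow0$, it converges locally uniformly to the full left side, which is therefore continuous. It also converges as a distribution to $t*W=\delta+qW$. The equation follows at every $x>0$. ∎

## 9. Subordinators and two-sided jumps

Proposition 8 also applies outside the spectrally negative setting.

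**Theorem 10.** Let $k\ge0$.

(a) Let $u$ be the potential density of a possibly killed subordinator with positive drift and Lévy measure $\Lambda$. Then $u\in C^{k+1}(0,a)$ if and only if $\overline\Lambda\in C^k(0,a)$.

(b) Let $X$ be a Lévy process with a Gaussian part, arbitrary positive jumps and bounded negative jumps. Let $\Pi$ be the Lévy measure of the sizes of its negative jumps, and let $V$ be the renewal function of its descending ladder height process. Then $V\in C^{k+3}(0,\infty)$ if and only if $\overline\Pi\in C^k(0,\infty)$.

When $X$ drifts to $+\infty$, $V(x)$ is proportional to the probability of never being ruined from initial level $x$.

*Proof.* (a) Let $d$ be the drift and $q$ the killing rate. Let $T\in\mathcal D$ have transform

$$\hat T(\theta)=q+d\theta+\int(1-e^{-\theta y})\Lambda(dy).$$

For $\operatorname{Re}\theta\ge1$, this function is asymptotic to $d\theta$ at infinity and has bounded derivative. So $(T,u)$ is tame.

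The measure $T*I^1=d\delta+qI^1+\overline\Lambda$ is a unit, so $u=I^1*\mu$ for a unit $\mu$. Since $\chi T=-\chi\Lambda$, the claim follows from Proposition 8 and (6) with $m=2$.

(b) Since $\sigma>0$, both ladder height processes have positive drift [V]. Let $u_+$ be the potential density of the ascending one. As in (a), $u_+=I^1*\mu$ for a unit $\mu$.

Let $\Lambda$ be the Lévy measure of the descending ladder height process. Vigon's identity ([V]; see also [K, Theorem 7.8]) states that, with suitably normalised local times,

$$\overline\Lambda(x)=\int_0^\infty u_+(y)\,\overline\Pi(x+y)\,dy,\qquad x>0.$$

Hence $-\overline\Lambda'=S_\mu\overline\Pi$, where $S_\mu f(x)=\int f(x+y)\,\mu(dy)$.

On locally integrable functions on $(0,\infty)$ that vanish for large $x$, the operator $S_\mu$ preserves $C^k$. So does its inverse $S_{\mu^{-1}}$. Thus $\overline\Pi\in C^k$ if and only if $\overline\Lambda\in C^{k+1}$. By (a), this holds if and only if $V'\in C^{k+2}$. ∎
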